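\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=15.5pt

\title[Recovering a Riemann surface from connections]{On recovering a Riemann surface
from the connections on its trivial bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a compact Riemann surface, the holomorphic connections on its trivial vector bundles define
a quotient of the pro-algebraic completion of its fundamental group. Biswas, dos Santos, Dumitrescu
and Heller deduced from Torelli's theorem that this quotient determines the surface. A short proof
is given which does not assume Torelli's theorem. It uses only connections of rank one, and it
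obtains the isomorphism from a double count in a matrix of zeros and ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Ghys asked whether a compact quotient of ${\rm SL}(2,\mathbb C)$ can contain a curve of genus at
least two. This question, since answered in the affirmative, drew attention to the monodromy of
holomorphic connections on trivial bundles (see \cite{CDHL} and the survey in \cite{BDHHS}). One
may ask in turn how much these monodromy representations remember of the complex structure.

Let $(X,\,x_0)$ be a pointed compact K\"ahler manifold, and let $\varpi(X,\,x_0)$ be the
pro-algebraic completion of $\pi_1(X,\,x_0)$. In \cite{BDDH}, Biswas, dos Santos, Dumitrescu and
Heller introduced the quotient $\Theta(X,\,x_0)$ of $\varpi(X,\,x_0)$ whose representations are the
integrable holomorphic connections on trivial bundles. We give a new proof of their main theorem
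\cite[Theorem 4.1]{BDDH}, in a slightly more precise form:

\begin{quote}
\textit{If an orientation preserving diffeomorphism $\beta: X\longrightarrow Y$ of compact
Riemann surfaces induces a homomorphism $\Theta(X,\,x_0)\longrightarrow\Theta(Y,\,\beta(x_0))$,
then there is a biholomorphism $X\longrightarrow Y$ which agrees with $\beta$ on the first
cohomology up to sign.} (See Theorem \ref{thm1}.)
\end{quote}

The proof in \cite{BDDH} has two parts. A \v Cech--de Rham computation of extension groups shows
that $X$ and $Y$ have the same polarized Jacobian. Then Torelli's theorem \cite{To} is quoted,
and most of the difficulty lies there. Among its proofs, Andreotti's \cite{An},
\cite[Ch.~VI, \S~3]{ACGH}, which is the one cited in \cite{BDDH}, needs the branch locus of the Gauss
map, projective biduality and a separate treatment of hyperelliptic curves. The branch locus is
delicate: gaps in both of these accounts were recently repaired in \cite{APP}. The short proof of
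Martens \cite{Ma} (see also \cite[\S~13]{Mi}) analyzes intersections of translates of the loci
$W_r$ of effective divisor classes of the various degrees $r$. Collino's simplification of Torelli's
own argument \cite{Co} rests on Poincar\'e's formula and Riemann's singularity theorem.

Both parts are replaced here. The first becomes a countability argument with characters
(Lemma \ref{lem1}). For the second, one pencil of holomorphic $1$--forms maps both $X$ and $Y$ to
$\mathbb P^1$, and the theta divisor singles out a correspondence in the fiber product. Over a
general point of $\mathbb P^1$ this correspondence is a matrix of zeros and ones, any two rows of
which differ in exactly two places. Counting these places shows that the correspondence or its
complement is the graph of an isomorphism. From the theory of curves we assume only
the Riemann--Roch theorem, Abel's theorem, and Riemann's theorem that $W_{g-1}$ is a translate of the
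theta divisor. We need no intersection theory on the Jacobian, no singular point of the theta
divisor and no branch locus of the Gauss map, and hyperelliptic surfaces are not a special case.

Several ingredients are borrowed. Passing from $\Theta$ to the periods is the strategy of
\cite{BDDH}. Translating one curve into the theta divisor of the other is done in \cite{Ma} and
\cite{Co}, and the use of correspondences goes back to \cite{To}. The classical Lemma \ref{lem2}
is also the starting point of \cite{An}. Incidence matrices of reducible fiber products are familiar
from Fried's work \cite{Fr}; see \cite{Sm} for the action of such correspondences on Jacobians. The
double count is the one used for Plotkin's bound in coding theory \cite{Pl}. What appears to be new
is the way the pencil and this count produce the isomorphism, in Sections \ref{se3.2} and \ref{se3.3}.

Section \ref{se2} recalls the definition of $\Theta$, and Section \ref{se3} proves the theorem.
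Section \ref{se4} records short proofs of the two other results highlighted in
\cite{BDDH}, on tori and on products.

\section{The group scheme $\Theta$ and its characters}\label{se2}

All manifolds are connected unless they arise as normalizations. Let $(X,\,x_0)$ be a pointed compact
K\"ahler manifold. Monodromy identifies integrable holomorphic connections on $X$ with finite
dimensional representations of $\pi_1(X,\,x_0)$, or equivalently of $\varpi(X,\,x_0)$.

Those connections whose underlying bundle is holomorphically trivial are stable under direct sums,
tensor products and duals. They are also stable under quotients, and hence under subobjects. Indeed,
a quotient connection $F$ of rank $r$ has $r$ global holomorphic sections independent at $x_0$. Since
$\det F$ is flat, the zero divisor of their exterior product has zero real cohomology class. It is
therefore empty, $X$ being compact K\"ahler, and the sections trivialize $F$. Tannakian duality
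\cite[Theorem 2.11 and Proposition 2.21]{DM} now provides a quotient
$$
\mathbf q_X\,:\,\varpi(X,\,x_0)\,\longrightarrow\,\Theta(X,\,x_0)
$$
through which a representation factors if and only if its holomorphic bundle is trivial.

Let $Y$ be another compact K\"ahler manifold. A $C^\infty$ map $\beta:X\longrightarrow Y$ induces
$\beta_\natural:\varpi(X,\,x_0)\longrightarrow\varpi(Y,\,\beta(x_0))$. Following \cite{BDDH}, we say
that $\beta_\natural$ \textit{descends} if $\mathbf q_Y\circ\beta_\natural$ factors through
$\mathbf q_X$.

\begin{lemma}\label{lem1}
If $\beta_\natural$ descends, then for each $\omega\in H^0(Y,\,\Omega^1_Y)$ the form $\beta^*\omega$
is cohomologous to a unique $\widehat\omega\in H^0(X,\,\Omega^1_X)$.
\end{lemma}

\begin{proof}
For $s\in\mathbb C$, the character $\gamma\longmapsto\exp(s\int_\gamma\omega)$ is the monodromy of
$(\mathcal O_Y,\,{\rm d}-s\omega)$. Its pullback by $\beta$ factors through $\Theta(X,\,x_0)$, so it is
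the monodromy of $(\mathcal O_X,\,{\rm d}-\eta_s)$ for some holomorphic $1$--form $\eta_s$. Thus
$$
s[\beta^*\omega]-[\eta_s]\,\in\,2\pi\sqrt{-1}\,H^1(X,\,\mathbb Z)\, .
$$
The image of $\mathbb C\cdot[\beta^*\omega]$ in $H^1(X,\,\mathbb C)/H^0(X,\,\Omega^1_X)$ is therefore
a countable complex vector space, so it is zero. Uniqueness holds because an exact holomorphic
$1$--form on $X$ vanishes.
\end{proof}

\section{Riemann surfaces}\label{se3}

\begin{theorem}\label{thm1}
Let $X$ and $Y$ be compact Riemann surfaces of genus $g\geq1$, and suppose that $\beta_\natural$
descends for an orientation preserving diffeomorphism $\beta:X\longrightarrow Y$. Then there is a
biholomorphism $\varphi:X\longrightarrow Y$ with $\varphi^*=\pm\beta^*$ on $H^1(Y,\,\mathbb C)$.
\end{theorem}

In genus zero both surfaces are $\mathbb P^1$, and there is nothing to prove. We keep the hypotheses
of the theorem throughout this section. Canonical divisors are denoted by $K_X$ and $K_Y$, and
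``for general $y$'' means ``for all but finitely many $y\in Y$''.

\subsection{The common theta divisor}\label{se3.1}

Put $V=H^0(Y,\,\Omega^1_Y)$. As $\beta$ is an orientation preserving diffeomorphism,
Lemma \ref{lem1} gives
\begin{equation}\label{e1}
\int_\gamma\widehat\omega\,=\,\int_{\beta_*\gamma}\omega\qquad\text{and}\qquad
\int_X\widehat\omega\wedge\overline{\widehat\eta}\,=\,\int_Y\omega\wedge\overline\eta
\end{equation}
for all $\gamma\in H_1(X,\,\mathbb Z)$ and $\omega,\,\eta\in V$. So $\omega\longmapsto\widehat\omega$
is injective, hence an isomorphism onto $H^0(X,\,\Omega^1_X)$, and $J=V^*/H_1(Y,\,\mathbb Z)$ is the
Jacobian of both surfaces. Regard $V$ as the space of invariant $1$--forms on $J$. The Abel--Jacobi maps
$u:X\longrightarrow J$ and $v:Y\longrightarrow J$ then satisfy
$$
u^*\omega\,=\,\widehat\omega\, ,\qquad v^*\omega\,=\,\omega\, .
$$
If $g=1$, both are isomorphisms, and we take $\varphi=v^{-1}\circ u$. From now on $g\geq2$. Extend
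$u$ and $v$ additively to divisors and to tuples of points.

Riemann's theorem \cite[Ch.~2, \S~7]{GH} says that if $\tau$ is the normalized period matrix of $X$ in a
symplectic basis of $H_1(X,\,\mathbb Z)$, then $u(X^{g-1})$ is a translate of the hypersurface
$\theta(z,\,\tau)=0$ in $J=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$. The map $\beta$ carries this basis
to a symplectic basis for $Y$, with the same $\tau$ by \eqref{e1}. So $v(Y^{g-1})$ is a translate of the
same hypersurface. After adding a suitable constant to $u$, we have
$$
W\,:=\,u(X^{g-1})\,=\,v(Y^{g-1})\, .
$$
By generic smoothness \cite[III, Corollary 10.7]{Ha}, the maps $X^{g-1}\longrightarrow W$ and
$Y^{g-1}\longrightarrow W$ are both submersions over a dense Zariski open subset $W^\circ$ of the smooth
locus of $W$.

\begin{lemma}\label{lem2}
Let $D$ and $E$ be effective divisors of degree $g-1$ on $X$ and $Y$ respectively, with
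$u(D)=v(E)=w\in W^\circ$. Then $D$ and $E$ are reduced, and $D$ is determined by $w$. The forms
$\omega\in V$ vanishing on $E$ constitute a line, and for each of them $\widehat\omega$ vanishes on $D$.
\end{lemma}

\begin{proof}
The space $T_wW$ has dimension $g-1$ and is spanned by the ${\rm d}u(T_xX)$ with $x\in D$. Hence $D$ is
reduced, and the line in $V$ annihilating $T_wW$ consists of the $\omega$ for which $\widehat\omega$
vanishes on $D$. Likewise $E$ is reduced, and the same line consists of the $\omega$ vanishing on $E$.
Finally, $h^0(D)=h^0(K_X-D)=1$ by Riemann--Roch, so $w$ determines $D$ by Abel's theorem.
\end{proof}

\subsection{A pencil and a correspondence}\label{se3.2}

Fix an effective divisor $B$ of degree $g-2$ on $Y$ such that $v(y+B)\in W^\circ$ for one $y$, and
hence for general $y$. For these $y$, let $D_y$ be the effective divisor of degree $g-1$ on $X$ with
\begin{equation}\label{e2}
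u(D_y)\,=\,v(y+B)\, .
\end{equation}
Since $B$ imposes at most $g-2$ conditions on $V$, while $h^0(K_Y-B-y)=1$ by Lemma \ref{lem2}, the space
$H^0(K_Y-B)\subset V$ has dimension two. Choose a basis $\omega_0,\,\omega_1$ of it, and consider the
nonconstant maps
$$
f_X\,=\,\widehat\omega_1/\widehat\omega_0\,:\,X\longrightarrow\mathbb P^1\, ,\qquad
f_Y\,=\,\omega_1/\omega_0\,:\,Y\longrightarrow\mathbb P^1\, .
$$
Let $C\subset X\times Y$ be the curve $f_X(x)=f_Y(y)$. Its two projections are finite, so each of its
irreducible components maps onto both $X$ and $Y$.

For a finite map $p$ of compact Riemann surfaces, $p_*$ denotes the trace on $1$--forms, that is, the sum
over the sheets. It takes holomorphic forms to holomorphic forms.

\begin{lemma}\label{lem3}
There is a union $Z$ of irreducible components of $C$ such that the projections
$p:\widetilde Z\longrightarrow X$ and $q:\widetilde Z\longrightarrow Y$ of its normalization satisfy
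$$
q_*p^*\widehat\omega\,=\,\omega\qquad\text{and}\qquad p_*q^*\omega\,=\,\widehat\omega
\qquad\text{for all }\ \omega\in V\, .
$$
\end{lemma}

\begin{proof}
Consider the Zariski closed set
$$
\{(x,\,y)\in X\times Y\,\mid\, v(y+B)-u(x)\in u(X^{g-2})\}\, ,
$$
where $u(X^0)=\{0\}$. By the uniqueness in Lemma \ref{lem2}, its fiber over a general $y$ is $D_y$. Let
$Z$ be the union of its irreducible components that map onto both $X$ and $Y$; these are curves. The other
components are points or have the form $\{x\}\times Y$ or $X\times\{y\}$. Hence, for general $y$, the fiber
$Z_y$ differs from $D_y$ by a divisor independent of $y$.

For general $y$, the form $\omega_1-f_Y(y)\omega_0$ vanishes on $y+B$. By Lemma \ref{lem2}, the form
$\widehat\omega_1-f_Y(y)\widehat\omega_0$ vanishes on $D_y$. Thus $f_X(x)=f_Y(y)$ at all but finitely many
points $(x,\,y)$ of $Z$, and so $Z\subset C$.

Near a general $y$, write $Z_y=\sum_k\xi_k(y)$, with the $\xi_k$ holomorphic. By \eqref{e2}, the maps
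$\sum_k u\circ\xi_k$ and $v$ differ by a constant. Pulling back $\omega$ by them gives
$\sum_k\xi_k^*\widehat\omega=\omega$, which is the first identity. In particular, $Z$ is not empty.
For every $\eta\in V$, the first identity and \eqref{e1} yield
$$
\int_X p_*q^*\omega\wedge\overline{\widehat\eta}
\,=\,\int_{\widetilde Z}q^*\omega\wedge\overline{p^*\widehat\eta}
\,=\,\int_Y\omega\wedge\overline{q_*p^*\widehat\eta}
\,=\,\int_Y\omega\wedge\overline\eta
\,=\,\int_X\widehat\omega\wedge\overline{\widehat\eta}\, .
$$
So the holomorphic form $p_*q^*\omega-\widehat\omega$ is orthogonal to all of $H^0(X,\,\Omega^1_X)$, and
it must vanish.
\end{proof}

\subsection{Counting in one fiber}\label{se3.3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $t\in\mathbb C$ outside $f_Y(B)$ and outside the critical values of $f_X$ and $f_Y$. Write
$$
f_X^{-1}(t)\,=\,\{x_1,\,\ldots,\,x_n\}\, ,\qquad f_Y^{-1}(t)\,=\,\{y_1,\,\ldots,\,y_m\}\, .
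$$
Here $m\geq2$, as $Y$ is not $\mathbb P^1$. Let $N$ be the $m\times n$ matrix with $N_{ij}=1$ if
$(x_j,\,y_i)\in Z$, and $N_{ij}=0$ otherwise. Since $C\longrightarrow X$ is an unramified covering near each
$x_j$, every column of $N$ contains exactly $e:=\deg p$ ones.

For $\omega\in V$, define
$$
a(\omega)\,=\,\Big(\frac{\widehat\omega}{{\rm d}f_X}(x_j)\Big)_j\,\in\,\mathbb C^n\, ,\qquad
b(\omega)\,=\,\Big(\frac{\omega}{{\rm d}f_Y}(y_i)\Big)_i\,\in\,\mathbb C^m\, .
$$
As $f_X\circ p=f_Y\circ q$, the identities of Lemma \ref{lem3} give
\begin{equation}\label{e3}
N\,a(\omega)\,=\,b(\omega)\, ,\qquad N^{\mathsf T}\,b(\omega)\,=\,a(\omega)\, .
\end{equation}
Let $H_r\subset\mathbb C^r$ be the hyperplane of vectors with coordinate sum zero. The residue theorem for
$\widehat\omega/(f_X-t)$ and $\omega/(f_Y-t)$ shows that $a(V)\subset H_n$ and $b(V)\subset H_m$.

In fact $b(V)=H_m$. To see this, put $F=y_1+\cdots+y_m$. The form $\omega_1-t\omega_0$ vanishes on the
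disjoint divisors $F$ and $B$, so multiplication by it embeds $H^0(F)$ in $H^0(K_Y-B)$. Hence $h^0(F)\leq2$,
and by Riemann--Roch
$$
\dim b(V)\,=\,g-h^0(K_Y-F)\,=\,m+1-h^0(F)\,\geq\,m-1\, .
$$

Now \eqref{e3} shows that $H_m\subset N(H_n)$, so that $n\geq m$, and that $NN^{\mathsf T}$ is the identity
on $H_m$. If $\delta\in H_m$ is the difference of two distinct standard basis vectors, then
$$
\Vert N^{\mathsf T}\delta\Vert^2\,=\,\delta^{\mathsf T}NN^{\mathsf T}\delta\,=\,\Vert\delta\Vert^2\,=\,2\, .
$$
In other words, \textit{any two rows of $N$ differ in exactly two columns}. On the other hand, each column
distinguishes $e(m-e)$ unordered pairs of rows. Therefore
$$
n\,e\,(m-e)\,=\,2\binom m2\,=\,m(m-1)\, .
$$
This forces $1\leq e\leq m-1$. In that range $e(m-e)\geq m-1$, with equality only at the endpoints. Since
$n\geq m$, we conclude that
$$
n\,=\,m\qquad\text{and}\qquad e\,\in\,\{1,\ m-1\}\, .
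$$

The curve $C$ has degree $m$ over $X$. So either $Z$, or the union of the remaining components of $C$, has
degree one over $X$. It is then the graph of a holomorphic map $\varphi:X\longrightarrow Y$ with
$f_Y\circ\varphi=f_X$. The degree of $\varphi$ is $n/m=1$, so $\varphi$ is a biholomorphism.

Finally, apply the second identity in \eqref{e3}, with $t$ varying. It gives $\widehat\omega=\varphi^*\omega$
in the first case. In the second it gives $\widehat\omega=-\varphi^*\omega$, because $b(\omega)\in H_m$.
As $V$ and $\overline V$ span $H^1(Y,\,\mathbb C)$, we obtain $\varphi^*=\pm\beta^*$.
\end{proof}

\begin{remark}
Once \eqref{e1} was established, $\beta$ entered only through the symplectic isomorphism $\beta_*$ of the
first homology groups. So this section also proves the classical Torelli theorem over $\mathbb C$, in the
form that every isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of the curves.
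\end{remark}

\section{Compact complex tori and products}\label{se4}

The two statements below are also due to \cite{BDDH}. The arguments are shortened versions of the ones given
there, and they do not use Section \ref{se3}.

\begin{proposition}
A diffeomorphism $\beta:\mathbb T\longrightarrow\mathbb S$ of compact complex tori for which
$\beta_\natural$ descends is homotopic to a biholomorphism.
\end{proposition}

\begin{proof}
Write $\mathbb T=U/\Lambda$ and $\mathbb S=U'/\Lambda'$. Then $\beta$ is homotopic to the map defined by the
real linear isomorphism $L:U\longrightarrow U'$ extending $\beta_*:\Lambda\longrightarrow\Lambda'$. Let $\omega$
be a complex linear form on $U'$. By Lemma \ref{lem1}, the form $\omega\circ L$ agrees on $\Lambda$, and hence on
$U$, with a complex linear form. So $L$ is complex linear.
\end{proof}

\begin{proposition}
If $X$ and $Y$ are pointed compact K\"ahler manifolds, the inclusions of the two factors in $X\times Y$ induce an
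isomorphism $\Theta(X)\times\Theta(Y)\longrightarrow\Theta(X\times Y)$.
\end{proposition}

\begin{proof}
Fundamental groups and pro-algebraic completions commute with finite products, so $\Theta(X\times Y)$ is a
quotient of $\varpi(X)\times\varpi(Y)$. The inclusions are holomorphic, so this quotient map factors through
$\Theta(X)\times\Theta(Y)$. The two projections of $X\times Y$ provide a left inverse to the resulting quotient
map, which is therefore an isomorphism.
\end{proof}

\end{document}
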